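# Regularity estimates for the Boltzmann equation in the grazing collision limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the conditional $C^\infty$ estimates for the inhomogeneous Boltzmann equation without cutoff hold with constants that stay bounded in the grazing collision limit $s\nearrow1$. This answers a question of Imbert and Silvestre. The proof carries energy methods for nonsymmetric nonlocal forms over to kinetic equations and needs no Schauder theory. As a consequence, solutions with bounded macroscopic quantities converge along subsequences, with all derivatives, to solutions of the Landau equation.

## 1. Introduction

This article is concerned with regularity estimates for the Boltzmann equation

$$\mathcal Tf:=\partial_tf+v\cdot\nabla_xf=Q(f,f)\qquad\text{in }[0,T]\times\mathbb T^d\times\mathbb R^d \tag{1.1}$$

that remain valid when the order of the collision operator approaches two. Here

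$$Q(f,f)(v)=\int_{\mathbb R^d}\int_{S^{d-1}}\big(f(v_*')f(v')-f(v_*)f(v)\big)|v-v_*|^\gamma b(\cos\theta)\,d\sigma\,dv_*,$$

where $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$ and $\theta$ is the angle between $\sigma$ and $v-v_*$. For fixed $f$, the map $g\mapsto Q(f,g)$ is a nonlocal operator of order $2s$ with a nonsymmetric jumping kernel. As $s\nearrow1$, it turns into the second order Landau operator.

Imbert and Silvestre [IS22] proved that all derivatives of a solution are controlled as long as its mass, energy and entropy densities are controlled and there is no vacuum. Their constants blow up as $s\nearrow1$. In [IS22, Section 1.2.2] they ask whether the estimates are in fact uniform, and they name two obstacles. Their pointwise upper bounds rely on purely nonlocal effects, and their Schauder estimate comes from a compactness argument.

In this work, we answer the question affirmatively. Our starting point is the energy method for nonsymmetric forms of Kassmann and Weidner [KW22].

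### 1.1. Main results

Fix $d\ge2$, $s_0\in(\frac12,1)$, $\gamma_0>-d$ and positive numbers $\Lambda,m_0,E_0,H_0$. We call these numbers the *data*. Write $\langle v\rangle=(1+|v|^2)^{1/2}$.

**Assumption (B).** We have $s_0\le s<1$, $\max\{\gamma_0,-2s\}\le\gamma\le2$, and

$$\Lambda^{-1}(1-s)\le b(\cos\theta)\,\sin(\theta/2)^{d-1+2s}\le\Lambda(1-s).$$

**Assumption (Hydro).** For every $(t,x)$,

$$\int f\,dv\ge m_0,\qquad\int f\langle v\rangle^{\max\{2,\gamma+2s\}}dv\le E_0,\qquad\int f\log f\,dv\le H_0.$$

**Theorem 1.1.** *Assume (B), and let $f$ be a solution to (1.1) satisfying (Hydro).*

*(i) (Boundedness) We have $f(t,x,v)\le C(1+t^{-d/(2s)})$, where $C$ depends only on the data.*

*(ii) (Smoothness and decay) For every multi-index $k\in\mathbb N_0^{1+2d}$, every $\ell\ge0$ and every $t_*>0$,*

$$\sup_{[t_*,T]\times\mathbb T^d\times\mathbb R^d}\langle v\rangle^\ell|D^k_{t,x,v}f|\le C .$$

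*Here $C$ depends only on the data, $k$, $\ell$, $t_*$ and an upper bound for $\iint f(0,x,v)\langle v\rangle^q\,dx\,dv$, where $q$ is determined by the data, $k$ and $\ell$. If $\gamma_0>0$, then $C$ does not depend on $f(0)$.*

*In particular, no constant depends on $s$, $\gamma$ or $T$.*

The second result identifies the limit. Let $a(w)=|w|^\gamma(|w|^2I-w\otimes w)$, and let

$$Q_L(f,f)=(a*f):D_v^2f-(\partial_{ij}a_{ij}*f)f$$

be the Landau operator.

**Theorem 1.2.** *Let $\gamma\in(-2,2]$ and $s_j\nearrow1$. Let $f_j$ be solutions on $[0,T]$ for which (B) and (Hydro) hold with $s=s_j$ and the same data. Assume that each moment $\iint f_j(0)\langle v\rangle^q$ is bounded in $j$. Then a subsequence converges, uniformly for $t\ge t_*>0$ and with all derivatives and polynomial weights, to a smooth solution of $\mathcal Tf=c\,Q_L(f,f)$ for some $c>0$.*

### 1.2. Discussion of assumptions

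The factor $1-s$ in (B) is the normalization proposed in [IS22]. For $\gamma+2s\in[0,2]$, which is the range treated there, (Hydro) is exactly their assumption. If $d\ge3$, one may take $\gamma_0=-2$. Thus the endpoint $\gamma=-2s$ is covered all the way to the limit.

**Remark.**

(i) For $\gamma\le0$, the constants in [IS22] depend on the pointwise decay of $f(0)$. We use only its moments, at the price of fixing the period of the torus.

(ii) If $f$ is independent of $x$ and $\gamma\le0$, then (Hydro) follows from the conservation laws and the H-theorem. Both theorems are then unconditional.

(iii) We do not treat very soft potentials, $\gamma+2s<0$. In particular, the Coulomb case is not included.

### 1.3. Strategy of proof

In [KW22], the chain rule is replaced by algebraic inequalities that leave the full nonsymmetric kernel in the dissipation. What remains of the nonsymmetry is treated as a lower order term. This leads to Caccioppoli estimates for powers and for the logarithm of a supersolution that are stable as the order tends to two.

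We follow this scheme with three changes.

1. In [KW22], the antisymmetric part $K_a$ is measured by an integral of $K_a^2$ against the inverse of a symmetric kernel. We use instead a bound for the dual operator on $C^2$ functions, which (Hydro) provides.
2. In [KW22], the logarithmic estimate uses a symmetric minorant of the kernel. Without one, large increments of the logarithm are only controlled linearly. We show that this is enough when $s>\frac12$.
3. Information is passed from $v$ to $x$ by averaging along curved trajectories.

The outcome is a growth lemma, from which boundedness and Hölder continuity follow. Decay in $v$ is then obtained from Hölder continuity and integrated moments, so no nonlocal barrier is needed.

For higher regularity, we apply the energy estimate to dyadic frequency blocks of $f$. The blocks are slightly shorter in the $x$-frequency than the kinetic scaling would suggest. With this choice, the transport commutator and the nonlinear errors are both subcritical.

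### 1.4. Related literature

For fixed $s$, the conditional regularity program consists of [Sil16], [IMS20], [IS20], [IS21] and [IS22]. For the Landau equation, see [GIMV19], [CSS18] and [HS20].

The closest uniform result known to us is due to Fernández-Real, Ros-Oton and Weidner [FRW24]. They obtain $L^\infty$ bounds that are uniform as $s\nearrow1$, for hard potentials and under pointwise bounds on the pressure and on higher moments. The recent estimates of [GHS26] concern both equations, but are conditional on a weighted $L^\infty$ norm. The grazing limit was justified for renormalized solutions in [AV04] and near equilibrium in [DHYZ24].

It is remarked in [IS22] that the Hölder estimate of [IS20] is robust. Since we need the exact dependence of the constants, we include a proof.

Several of our tools are borrowed. The change of variables at large velocities is that of [CSS18] and [IS22], and the passage from a Harnack-type estimate to boundedness follows [CSS18]. The cone of nondegeneracy is from [Sil16]. Logarithmic transforms and trajectories were used for kinetic equations in [GI23], [GM22] and [ADG+24]. Truncation by barriers goes back to [CV10], and time-dependent Lyapunov functions appear in [DFG09]. Section 6 combines Bony's decomposition [Bon81] with a hypoelliptic estimate in the spirit of [Bou02].

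### 1.5. Outline

Section 2 collects formulas for $Q$ and moment bounds. Section 3 contains the Caccioppoli estimates and the growth lemma for general kernels. In Section 4, we verify its hypotheses for the Boltzmann kernel. Theorem 1.1(i) is proved in Section 5, Theorem 1.1(ii) in Section 6, and Theorem 1.2 in Section 7.

## 2. Preliminaries

A *solution* is a smooth function $f\ge0$ on $[0,T]\times\mathbb T^d\times\mathbb R^d$ that satisfies (1.1) and whose derivatives of all orders decay rapidly in $v$, uniformly in $(t,x)$. This is a purely qualitative requirement.

Constants $c,C$ depend only on the data, unless other parameters appear in the statement at hand. We write $\delta_hu(v)=u(v+h)-u(v)$.

### 2.1. The collision operator and its dual

Replacing $b$ by $(b(\cos\theta)+b(-\cos\theta))\mathbf 1_{\theta\le\pi/2}$ does not change $Q(f,f)$. After this replacement, let $\beta$ be the image of $b\,d\sigma$ under $\vartheta=\theta/2$. Then $d\beta\asymp(1-s)\vartheta^{-1-2s}d\vartheta$ on $(0,\pi/4)$. Hence

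$$\int\vartheta^2d\beta\asymp1,\qquad\int\min\{(y\vartheta)^\alpha,(y\vartheta)^2\}\,d\beta\le Cy^{2s}\quad(y>0,\ 0\le\alpha\le\tfrac12).\tag{2.1}$$

Put $w=v-v_*$, and let $\mathbb E$ denote the average over unit vectors $n\perp w$. Set

$$v'=v-w\sin^2\vartheta+|w|\sin\vartheta\cos\vartheta\,n,\qquad v^\sharp=v+|w|\tan\vartheta\,n,\qquad j=(\cos\vartheta)^{-d-\gamma}.$$

Seen from $v_*$, the directions of $v$ and $v'$ enclose the angle $\vartheta$, and $|v'-v_*|=|w|\cos\vartheta$. Exchanging the two directions in polar coordinates gives, for fixed $v_*$ and $\vartheta$,

$$\int|w|^\gamma\,\mathbb E\,\Phi(v,v')\,dv=j\int|w|^\gamma\,\mathbb E\,\Phi(v^\sharp,v)\,dv.\tag{2.2}$$

The usual weak form of the bilinear collision operator is

$$\int Q(g,G)\phi\,dv=\iint g(v-w)G(v)|w|^\gamma\int\mathbb E[\phi(v')-\phi(v)]\,d\beta\,dw\,dv.\tag{2.3}$$

By (2.2), it is equivalent to

$$Q(g,G)(v)=\int g(v-w)|w|^\gamma\int\big(j\,\mathbb E\,G(v^\sharp)-G(v)\big)\,d\beta\,dw.\tag{2.4}$$

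Such identities are justified by first restricting to $\vartheta>\varepsilon$ and then using Taylor's formula and (2.1).

We obtain the decomposition of [ADVW00] and [Sil16]:

$$Q(f,G)=\mathcal KG+c_fG,\qquad0\le c_f\le Ca_f,\qquad a_f:=f*|\cdot|^\gamma,$$

where

$$\mathcal KG(v)=\int f(v_*)|w|^\gamma\int j\,\mathbb E[G(v^\sharp)-G(v)]\,d\beta\,dv_*=\mathrm{p.v.}\!\int\delta_hG(v)\,K_f(v,v+h)\,dh .$$

The kernel $K_f(v,v+h)$ is even in $h$. It is computed from the identity

$$\int\mathbb E\,\Phi(w,n)\,dw=c_d\int_{S^{d-1}}\int_{n^\perp}\Phi(w,n)|w|\,dw\,dn.\tag{2.5}$$

Let $\Gamma_f(G)(v)=\int|\delta_hG(v)|^2K_f(v,v+h)\,dh$. Since $\int Q(f,G^2)\,dv=0$, we have

$$2\int Q(f,G)\,G\,dv=-\int\Gamma_f(G)\,dv+\int c_fG^2\,dv.\tag{2.6}$$

By (2.4), $Q(g,G)$ is a superposition of products of translates of $g$ and $G$. Therefore $Q$ commutes with translations, and the Fourier support of $Q(g,G)$ lies in the sum of those of $g$ and $G$.

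Finally, $|v|^2\le|v_*|^2+|v+h|^2$ whenever $h\perp w$. So for every $\ell$ there is $\ell'$ such that

$$\|\langle v\rangle^\ell Q(g,G)\|_\infty\le C\|\langle v\rangle^{\ell'}g\|_\infty\sum_{i\le2}\|\langle v\rangle^{\ell'}D_v^iG\|_\infty.\tag{2.7}$$

### 2.2. Moments

**Lemma 2.1.** *Let $q\ge8$ and $M_q(t)=\iint f\langle v\rangle^q\,dx\,dv$. Then $M_q(t)\le M_q(0)+C_q$. If $\gamma_0>0$, then also $M_q(t)\le C_q(1+t^{-q/\gamma_0})$.*

*Proof.* Step 1: a Povzner inequality. Let $\varphi>0$ satisfy, on $[1,\infty)$,

$$2\varphi\le e\varphi'(e)\le k\varphi,\qquad0\le e^2\varphi''(e)\le k^2\varphi,$$

and put $\phi(v)=\varphi(\langle v\rangle^2)$. We claim that, with constants depending also on $k$,

$$\int Q(f,f)\phi\,dv\le-c\int f\phi\langle v\rangle^\gamma dv+C\varphi(1).\tag{2.8}$$

Write $e=\langle v\rangle^2$ and $e_*=\langle v_*\rangle^2$. By symmetry, the left side equals $\iint_{e\ge e_*}f(v)f(v_*)|w|^\gamma I$, where

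$$I=\int\mathbb E[\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)]\,d\beta.$$

Taylor's formula gives $I\le C|w|^2\varphi(e)/e$.

For a second bound, let $\lambda=\sin^2\vartheta\le\frac12$. Then

$$\langle v'\rangle^2=e-\lambda(e-e_*)+Y,\qquad\langle v'_*\rangle^2=e_*+\lambda(e-e_*)-Y,$$

where $\mathbb EY=0$ and $Y^2\le4\lambda ee_*$. Since $\varphi''\le C\varphi(e)/e^2$ on $[1,2e]$, dropping $Y$ costs at most $C\lambda\varphi(e)e_*/e$. By convexity in $\lambda$ and monotonicity of $\varphi(e)/e^2$, the remaining expression is at most

$$2\lambda\big(2\varphi(\tfrac{e+e_*}2)-\varphi(e)\big)\le\lambda\varphi(e)\big((1+e_*/e)^2-2\big).$$

Use this second bound when $e/e_*$ is large, in which case $|w|^2\asymp e$. Otherwise use the first one together with $\gamma+2\ge0$. In both cases,

$$|w|^\gamma I\le\varphi(e)e^{\gamma/2}(-c+Ce_*/e).$$

Integration in $v_*$ and (Hydro) give (2.8).

Step 2. Fix $t_1\le T$. Let $\delta=\max\{-\gamma,0\}\le2$, $k=q/2+\delta$, and let $c$ be as in (2.8). For $t\le t_1$, define

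$$\varphi_t(e)=e^k\big(e^{\delta/2}+\tfrac c2(t_1-t)\big)^{-2}.$$

The function $\kappa=e\varphi_t'/\varphi_t$ takes values in $[k-2,k]$, and $-\frac12\le e\kappa'\le0$. So Step 1 applies to $\varphi_t$. Moreover, $\partial_t\varphi_t\le c\,\varphi_te^{\gamma/2}$. Hence

$$\frac d{dt}\iint f\varphi_t\le C\big(1+\tfrac c2(t_1-t)\big)^{-2}.$$

Integrating, and using $\varphi_0\le\varphi_{t_1}=e^{q/2}$, we obtain the first assertion.

If $\gamma_0>0$, take $\varphi=e^{q/2}$. Then (2.8) and Jensen's inequality give $M_q'\le-cM_q^{1+\gamma_0/q}+C$, which proves the second assertion. ∎

## 3. Caccioppoli estimates and a growth lemma

In this section we consider general nonsymmetric kernels. Put

$$R=200,\qquad Z_\varrho=(-\varrho,0]\times B_\varrho\times B_\varrho,\qquad Z^-=(-4,-3)\times B_1\times B_1.$$

Let $K(t,x;v,v')\ge0$ be given for $(t,x,v)\in Z_{5R}$, and define

$$Lu(v)=\mathrm{p.v.}\!\int\delta_hu(v)K(v,v+h)\,dh,\qquad\Gamma(u)(v)=\int|\delta_hu(v)|^2K(v,v+h)\,dh.$$

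We assume that the following conditions hold for each $(t,x)$, with a constant $\Lambda_1\ge1$.

**(Upper)** $K(v,v+h)$ is even in $h$, vanishes for $|h|>1$, and satisfies $\int|h|^2K(v,v+h)\,dh\le\Lambda_1$.

**(Dual)** For $\phi\in C_c^2(B_{4R})$ and $u\in C^{1,1}$,
$$\Big|\int\phi\,Lu\,dv\Big|\le\Lambda_1\|\phi\|_{C^2}\|u\|_{L^1(\operatorname{supp}\phi+B_1)}.$$

**(Coerc)** For Lipschitz functions $u$, $|h|\le1$ and $1\le\varrho\le3R$,
$$\int_{B_\varrho}|\delta_hu|^2dv\le\Lambda_1|h|^{2s_0}\int_{B_{\varrho+2}}\Gamma(u)\,dv.$$

Constants in this section depend only on $d$, $s_0$ and $\Lambda_1$.

**Theorem 3.1 (growth lemma).** *There is $\varepsilon_0>0$ with the following property. Let $g\ge0$ be smooth in $Z_{5R}$, and suppose that*

$$\mathcal Tg\ge Lg-\Lambda_1g-\varepsilon_0\ \text{ in }Z_{4R},\qquad|\{g\ge1\}\cap Z^-|\ge\tfrac12|Z^-|.$$

*Then $g\ge\varepsilon_0$ in $Z_1$.*

We measure regularity in $v$ by

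$$[u]=\sup_{0<|h|\le1}|h|^{-1/2}\|\delta_hu\|_{L^1(Z_{2R})}.$$

### 3.1. The logarithmic estimate

Let $\Upsilon(y)=\min\{y^2,|y|\}$ and $T_i(y)=\min\{1,(y-i)_+\}$. The following inequalities take the place of the chain rule:

$$2y_+(z-y)\le z_+^2-y_+^2-(z_+-y_+)^2,\qquad e^y-1-y\ge\tfrac13\Upsilon(y),\tag{3.1}$$

$$\tfrac13\Upsilon(y-z)\le\sum_{i\in\mathbb Z}(T_iy-T_iz)^2\le\Upsilon(y-z).\tag{3.2}$$

The inequalities in (3.1) are elementary. For (3.2), note that the numbers $|T_iy-T_iz|$ are at most one and add up to $|y-z|$, and that at most $|y-z|+2$ of them are nonzero.

**Lemma 3.2.** *Let $0<\varepsilon\le\frac12$. Let $0\le g\le1$ be smooth in $Z_{5R}$, with $\mathcal Tg\ge Lg-\varepsilon$ in $Z_{4R}$. Put $J=\log(1+1/\varepsilon)$ and $u=\log\frac{1+\varepsilon}{g+\varepsilon}\in[0,J]$. Then*

$$\mathcal Tu\le Lu+1\ \text{ in }Z_{4R},\qquad[u]\le CJ^{1/(2s_0)}.$$

*Proof.* We have $\delta_hg/(g+\varepsilon)=e^{-\delta_hu}-1$. By (3.1),

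$$\mathcal Tu+\tfrac13\int\Upsilon(\delta_hu)K(v,v+h)\,dh\le Lu+1 .$$

Test this with a cutoff function that equals one on $Z_{3R}$ and vanishes outside $Z_{7R/2}$. By (Dual) and $0\le u\le J$, the terms $\mathcal Tu$ and $Lu$ contribute at most $CJ$. Thus (3.2) gives

$$\sum_i\int_{Z_{3R}}\Gamma(T_iu)\le CJ.$$

Apply (Coerc) to each $T_iu$ and use (3.2) again. For $|h|\le1$, we get

$$\int_{Z_{2R+1}}\Upsilon(\delta_hu)\le CJ|h|^{2s_0}.$$

Let $h_0=J^{-1/(2s_0)}$. Since $|y|\le\Upsilon(y)+\Upsilon(y)^{1/2}$, it follows that

$$\|\delta_hu\|_{L^1(Z_{2R+1})}\le CJ^{1/2}|h|^{s_0}\qquad\text{for }|h|\le h_0.$$

If $h_0<|h|\le1$, split $h$ into $\lceil|h|/h_0\rceil$ equal steps. This gives $\|\delta_hu\|_{L^1(Z_{2R})}\le C|h|/h_0$. The two bounds imply the claim. ∎

### 3.2. Averages along trajectories

Let $\eta$ be a smooth, even probability density on $\mathbb R^d$ that is positive exactly on $B_{20}$. Put $\Pi(\xi_1,\xi_2)=\eta(\xi_1)\eta(\xi_2-\frac54\xi_1)$ and

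$$A_\tau u(t,x,v)=\iint u\big(t-\tau,\ x-\tau v-\tau^{5/4}\xi_1,\ v+\tau^{1/4}\xi_2\big)\,\Pi(\xi_1,\xi_2)\,d\xi_1d\xi_2 .$$

For $(t,x,v)\in Z_2$ and $\tau\le4$, this involves only values of $u$ in $Z_R$.

**Lemma 3.3.** *Let $u\in C^{1,1}(Z_{5R})$ satisfy $\mathcal Tu\le Lu+S$ in $Z_R$. Then, for $0<\tau\le4$,*

$$\|(u-A_\tau u)_+\|_{L^1(Z_2)}\le C\tau^{1/8}\big([u]+\|S\|_{L^1(Z_R)}\big).$$

*Proof.* Differentiating and then integrating by parts in $(\xi_1,\xi_2)$, we find

$$\partial_\tau A_\tau u=-A_\tau\mathcal Tu+\tau^{-1}\widetilde A_\tau u.$$

Here $\widetilde A_\tau$ is defined like $A_\tau$, with $\Pi$ replaced by

$$\widetilde\Pi=\operatorname{div}_{\xi_1}\big((\xi_2-\tfrac54\xi_1)\Pi\big)-\tfrac14\operatorname{div}_{\xi_2}(\xi_2\Pi).$$

Since $\eta$ is even, $\int\widetilde\Pi\,d\xi_2=0$. We may therefore subtract the value of $u$ at $\xi_2=0$, and obtain

$$\|\widetilde A_\tau u\|_{L^1(Z_2)}\le C\tau^{1/8}[u].$$

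Next, let $0\le\psi\le1$ vanish outside $Z_2$, and let $\phi=A_\tau^*\psi$, where $A_\tau^*$ is the adjoint. The integral kernel of $A_\tau$ is

$$\tau^{-3d/2}\,\Pi\big(\tau^{-5/4}(x-\tau v-\bar x),\ \tau^{-1/4}(\bar v-v)\big).$$

Hence $0\le\phi\le1$, $\phi$ is supported in $Z_R$, and $\|\phi\|_{C^2_v}\le C\tau^{-1/2}$.

Let $\bar u(t,x)$ be the mean of $u$ over $v\in B_{R+1}$. Then $Lu=L(u-\bar u)$, and the $L^1$ norm of $u-\bar u$ over $(-R,0]\times B_R\times B_{R+1}$ is at most $C[u]$. By (Dual),

$$\int\psi\,A_\tau\mathcal Tu\le\int\phi\,(Lu+S)\le C\tau^{-1/2}[u]+\|S\|_{L^1(Z_R)}.$$

Now integrate in $\tau$, use $A_0u=u$, and take the supremum over $\psi$. ∎

### 3.3. Proof of the growth lemma

**Lemma 3.4.** *There is $\delta>0$ with the following property. If $F\le1$ is smooth in $Z_{5R}$, satisfies $\mathcal TF\le LF+1$ in $Z_{4R}$, and $|\{F>0\}\cap Z_2|\le\delta$, then $F\le\frac12$ in $Z_1$.*

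*Proof.* Fix a smooth function $\psi\ge0$ with $\psi=0$ in $Z_1$ and $\psi=2$ in $Z_{5R}\setminus Z_{3/2}$. By (Upper), $|\mathcal T\psi|+|L\psi|\le C$.

For $\lambda\in[0,\frac12]$, let $W=(F-\psi-\lambda)_+$ and $X(\lambda)=|\{W>0\}|$. Then $W\le1$, and $W$ vanishes outside $Z_{3/2}$. By (3.1),

$$\mathcal T(W^2)+\Gamma(W)\le L(W^2)+C\mathbf 1_{W>0}.$$

Integrate this against a cutoff in $v$ that equals one on $B_{3R}$. Using (Dual), we obtain the Caccioppoli estimate

$$\sup_t\|W(t)\|_{L^2}^2+\int_{Z_{3R}}\Gamma(W)\le CX(\lambda).$$

By (Coerc) and the Cauchy–Schwarz inequality, $[W^2]\le CX(\lambda)$. Therefore, for $\tau\le1$,

$$A_\tau(W^2)\le C\tau^{-3d/2}X(\lambda),\qquad\|(W^2-A_\tau(W^2))_+\|_{L^1(Z_2)}\le C\tau^{1/8}X(\lambda),$$

where the second bound is Lemma 3.3.

Let $\mu\in(\lambda,\frac12]$, and choose $\tau$ so that the first bound equals $(\mu-\lambda)^2/2$. Chebyshev's inequality gives

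$$X(\mu)\le C\big((\mu-\lambda)^{-2}X(\lambda)\big)^{1+\frac1{12d}}.$$

If this choice would require $\tau>1$, the same inequality follows from $X(\mu)\le X(\lambda)$.

Iterating along $\lambda_i=\frac12(1-2^{-i})$ yields $X(\frac12)=0$, provided that $X(0)\le\delta$ is small enough. ∎

*Proof of Theorem 3.1.* Let $\varepsilon>0$ be small, and put $\varepsilon_0=e^{-5R\Lambda_1}\varepsilon$. Define

$$g_1=e^{\Lambda_1(t+5R)}g,\qquad g_2=\frac{g_1}{1+g_1}.$$

By concavity, $\mathcal Tg_2\ge Lg_2-\varepsilon$. Let $u$ and $J$ be as in Lemma 3.2, applied to $g_2$. Then $u\le1$ on half of $Z^-$.

For $z\in Z_2$, the number $\frac13\int_1^4A_\tau u(z)\,d\tau$ is the mean of $u$ under a probability density. This density is bounded below on $Z^-$, because there $|\xi_1|\le11$ and $|\xi_2|\le3$. So the mean is at most $(1-2c_0)J+1$ for some $c_0>0$. For large $J$, Lemmas 3.2 and 3.3 now give

$$|\{u>(1-c_0)J\}\cap Z_2|\le CJ^{\frac1{2s_0}-1}.$$

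Since $s_0>\frac12$, the right side is at most $\delta$ once $\varepsilon$ is small.

Apply Lemma 3.4 to $F=(u-(1-c_0)J)/(c_0J)$. We get $u\le(1-c_0/2)J$ in $Z_1$, that is,

$$g_2+\varepsilon\ge\varepsilon e^{c_0J/2}\ge2\varepsilon .$$

Hence $g\ge\varepsilon_0$ in $Z_1$. ∎

## 4. Ellipticity of the Boltzmann kernel

We regard $f$ as a periodic function of $x\in\mathbb R^d$. Fix $z_0=(t_0,x_0,v_0)$ and $0<r\le r_0:=1/(10R)$. Set

$$V=\langle v_0\rangle,\qquad\mathbb A=(I+v_0\otimes v_0)^{1/2},\qquad\|h\|=|\mathbb Ah|,\qquad\tau=r^{2s}V^{-\gamma-2s}.$$

Then $\det\mathbb A=V$, $|h|\le\|h\|\le V|h|$, and $\tau\le r^{2s}$. Under the change of variables

$$(t,x,v)=\big(t_0+\tau\tilde t,\ \ x_0+\tau\tilde tv_0+\tau r\mathbb A^{-1}\tilde x,\ \ v_0+r\mathbb A^{-1}\tilde v\big),$$

the transport operator in the new variables is $\tau\mathcal T$. Let $Z_\varrho(r)$ and $Z^-(r)$ be the images of $Z_\varrho$ and $Z^-$.

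For a collision partner $v_*$, put $\mu=\min\{\langle v_*\rangle,V\}$ and $\rho=r/(2\mu)$. We call a jump $h=v^\sharp-v$ *short* if $|h|\le\rho$, and *long* otherwise. This splits $\mathcal K=\mathcal K_1+\mathcal K_2$ and $K_f=K_1+K_2$. Let $L$ be the operator $\tau\mathcal K_1$, written in the new variables.

We will use the following theorem.

**Theorem ([CS20, Theorem 1.3]; see also [IS22, Section 2]).** *Suppose that, for every ball $B\subset B_2$ and every $v\in B$,*

$$|\{v'\in B:K(v,v')\ge\lambda|v-v'|^{-d-2s}\}|\ge\mu_0|B|.$$

*Then*

$$\iint_{B_2\times B_2}(u(v')-u(v))^2K(v,v')\ge c\lambda\iint_{B_1\times B_1}\frac{(u(v')-u(v))^2}{|v-v'|^{d+2s}},$$

*where $c$ depends only on $d$ and $\mu_0$.*

**Proposition 4.1.** *There is $\Lambda_1$, depending only on the data, such that the following hold for every $(t,x)$.*

*(i) For $|v-v_0|\le1$ and $\lambda\ge1$,*

$$\tau\int K_2(v,v+h)\,dh\le\Lambda_1,\qquad\tau\int_{\|h\|\ge\lambda r}K_f(v,v+h)\,dh\le\Lambda_1\lambda^{-2s}.$$

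*(ii) The operator $L$ satisfies (Upper). It also satisfies (Coerc), even with $s$ in place of $s_0$.*

*(iii) If $\tau a_f\le1$ on $B_1(v_0)$, then $L$ satisfies (Dual).*

*Proof.* Step 1: upper bounds. Let $|v-v_0|\le1$ and $h\perp v-v_*$. Then $h\cdot v_0=h\cdot(v_0-v)+h\cdot v_*$, and so

$$\|h\|\le2\mu|h|.\tag{4.1}$$

In particular, short jumps satisfy $\|h\|\le r$.

By distinguishing whether or not $\langle v_*\rangle\le V$, and using $\gamma+2s\ge0$, we find

$$|w|^{\gamma+2s}\mu^{2s}\le CV^{\gamma+2s}\langle v_*\rangle^{\max\{2,\gamma+2s\}}.$$

Put $y=|w|\vartheta/\rho$. Then (2.1) and (Hydro) give, for $\lambda\ge1$,

$$\tau\int f(v_*)|w|^\gamma\int\min\{1,(y/\lambda)^2\}\,d\beta\,dv_*\le C\lambda^{-2s}.\tag{4.2}$$

Since $|v^\sharp-v|\asymp\rho y$, this and (4.1) prove (i) and (Upper).

Step 2: the dual operator. By (2.2), the adjoint of $\mathcal K_1$ is

$$\mathcal K_1^*\phi(v)=\int f(v_*)|w|^\gamma\int\Big(\mathbf 1_{|w|\sin\vartheta\le\rho}\,\mathbb E\,\phi(v')-j\,\mathbf 1_{|w|\tan\vartheta\le\rho}\,\phi(v)\Big)d\beta\,dv_* .$$

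Let $\phi$ be supported in $\{\|v-v_0\|<4Rr\}$, with $C^2$ norm at most one in the new variables. We have $v-v'\perp v'-v_*$. So (4.1), applied at $v'$, shows that $\mathcal K_1^*\phi$ is supported within $\|\cdot\|$-distance $r$ of $\operatorname{supp}\phi$. At such points $v$ it also shows that $\|v'-v\|\le ry$ whenever $|w|\sin\vartheta\le\rho$.

Next, we claim that $\vartheta V/\mu\le C(\vartheta+y)$. This is clear if $V\le8\mu$. Otherwise $|w|\ge V/2$, and then $y\ge\vartheta V/2$. It follows that

$$\|\mathbb E(v'-v)\|\le V|w|\vartheta^2=\frac{ry\,\vartheta V}{2\mu}\le Cr(y^2+\vartheta^2).$$

Finally, $j-1\le C\vartheta^2$, and the two indicator functions differ only where $y\ge c$.

By Taylor's formula, the integrand in parentheses is therefore bounded by $C(\min\{1,y^2\}+\vartheta^2)$. Using (4.2), we get $\tau|\mathcal K_1^*\phi|\le C(1+\tau a_f)$. This proves (iii).

Step 3: the cone of nondegeneracy. It is a standard consequence of (Hydro) that

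$$\int f\log_+f\,dv\le C.\tag{4.3}$$

Hence there are $\lambda_0,R_0>0$, depending only on the data, such that $\{f\ge\lambda_0\}\cap B_{R_0}$ has measure at least $\lambda_0$.

Given $v\in B_1(v_0)$, remove from this set a ball of measure $\lambda_0/2$ centered at $v$, and call the remainder $S$. For $v_*\in S$, we have $|w|\asymp V$ and $\rho\ge cr$. Let $\mathcal N(n)=\mathcal H^{d-1}(S\cap(v+n^\perp))$. By (2.5), there is $c_1\in(0,\frac12]$ such that

$$K_1(v,v+h)\ge c(1-s)\,V^{\gamma+2s+1}\,\mathcal N(h/|h|)\,|h|^{-d-2s}\qquad\text{for }|h|\le c_1r.$$

Again by (2.5), $\int\mathcal N\,dn=c\int_S|w|^{-1}dv_*\ge c/V$. Moreover, $\mathcal N\le C$, and $\mathcal N$ vanishes outside the band $\{|n\cdot v|\le R_0\}$. This band has measure at most $C/V$, and $\|n\|\le C$ on it. Thus $\mathcal N\ge c$ on a symmetric subset of the band of measure at least $c/V$.

The map $\mathbb A$ sends the corresponding cone to a symmetric cone of solid angle at least $c$. On that cone, for $|\tilde h|\le c_1$, the kernel of $L$ satisfies

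$$\tau r^dV^{-1}K_1\ge c(1-s)|\tilde h|^{-d-2s}.$$

Step 4: coercivity. A symmetric cone of solid angle at least $c$ fills a fixed fraction of every ball that contains its vertex. So the theorem of [CS20] applies, in the new variables, on balls of radius $c_1/2$. It yields

$$(1-s)[u]^2_{H^s(B_{c_1/4})}\le C\int_{B_{c_1/2}}\Gamma(u).$$

Let $|h|\le c_1/8$ and $i\ge0$. Split $h$ into $2^i$ equal steps. Pass each step through an intermediate point, averaged over the ball of radius $2^{-i-2}|h|$ around its midpoint. This gives

$$\|\delta_hu\|^2_{L^2(B_{c_1/8})}\le C4^{i}(2^{-i}|h|)^{2s}I_i,$$

where $I_i$ is the part of $[u]^2_{H^s(B_{c_1/4})}$ that comes from distances in $2^{-i}|h|\,[\frac14,\frac34]$.

Divide by $4^{i(1-s)}$ and sum over $i$. Since $\sum_i4^{-i(1-s)}\ge c/(1-s)$, we obtain

$$\|\delta_hu\|^2_{L^2(B_{c_1/8})}\le C|h|^{2s}\int_{B_{c_1/2}}\Gamma(u).$$

The centers of these balls are arbitrary. Covering $B_{\varrho+1}$ and subdividing $h$ gives (Coerc). ∎

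Let $\varepsilon_0$ be the constant from Theorem 3.1 for this $\Lambda_1$.

**Corollary 4.2.** *Assume that $t_0-5R\tau\ge0$, and that $\tau a_f\le1$ on $B_1(v_0)$ at all times in $(t_0-5R\tau,t_0]$. Let $g$ be smooth and bounded, with $g\ge0$ in $Z_{5R}(r)$ and $g\ge1$ on half of $Z^-(r)$. Suppose that, in $Z_{4R}(r)$,*

$$\tau(\mathcal Tg-\mathcal Kg)\ge-\frac{\varepsilon_0}2,\qquad\tau\int g_-(v+h)K_f(v,v+h)\,dh\le\frac{\varepsilon_0}2 .$$

*Then $g\ge\varepsilon_0$ in $Z_1(r)$.*

*Proof.* By Proposition 4.1(i), $\tau\mathcal K_2g\ge-\Lambda_1g-\varepsilon_0/2$. So Theorem 3.1 applies. ∎

**Corollary 4.3.** *For $|h|\le1$,*

$$\int\langle v\rangle^{-d-4}|\delta_hG|^2\,dv\le C|h|^{2s}\int\Gamma_f(G)\,dv.$$

*Proof.* Take $r=r_0$ in Proposition 4.1(ii). For $|h|\le r_0/V$, it gives

$$\int_{B_{r_0/V}(v_0)}|\delta_hG|^2\le CV^2|h|^{2s}\int_{B_1(v_0)}\Gamma_f(G).$$

For $|h|\le1$, cover $B_2(v_0)$ by $CV^d$ such balls and split $h$ into $CV$ steps. We obtain

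$$\int_{B_1(v_0)}|\delta_hG|^2\le CV^{d+4}|h|^{2s}\int_{B_3(v_0)}\Gamma_f(G).$$

Divide by $V^{d+4}$ and integrate in $v_0$. ∎

## 5. Pointwise regularity estimates

Suppose that $f(t,x,\cdot)\le m$, where $m\ge1$. On $B_1(v_0)$, we then have $a_f\le CV^\gamma$ if $\gamma\ge0$, and $a_f\le Cm^{-\gamma/d}$ if $\gamma<0$. The latter follows by splitting the convolution at $|w|=m^{-1/d}$. Since $\gamma+2s\ge0$, in both cases

$$\tau a_f\le C(r^dm)^{2s/d}.\tag{5.1}$$

*Proof of Theorem 1.1(i).* Let $m(t)$ be the supremum of $f$ over times in $[t,T]$. Suppose that $m=m(t_1)$ is large, and let $t_0\ge t_1+5Rm^{-2s/d}$. We apply Corollary 4.2 at $z_0$, with

$$g=2(1-f/m),\qquad r^d=\frac{C_1}{m\sqrt{\log m}}.$$

By (Hydro) and (4.3), for every $(t,x)$,

$$|\{f>m/2\}\cap B_1(v_0)|\le\frac Cm\min\Big\{\frac1{V^2},\frac1{\log m}\Big\}\le\frac C{mV\sqrt{\log m}}.$$

The ellipsoid $\{\|v-v_0\|<r\}$ has volume $|B_1|r^d/V$. So $g\ge1$ on half of $Z^-(r)$ if $C_1$ is chosen large.

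Furthermore, $g\ge0$ for $t\ge t_1$, and $\mathcal Tg-\mathcal Kg=-2c_ff/m\ge-Ca_f$. By (5.1), $\tau a_f\to0$ as $m\to\infty$. Also $\tau\le m^{-2s/d}$ for large $m$. Hence there is $m_*$, depending only on the data, such that

$$m(t_1)\ge m_*\quad\Longrightarrow\quad m\big(t_1+5R\,m(t_1)^{-2s/d}\big)\le(1-\varepsilon_0/2)\,m(t_1).$$

Iterate this from $t_1=0$. The waiting times grow at least geometrically, so their sum is comparable to the last one. Consequently, $m(t)\ge m_*$ forces $t\le Cm(t)^{-2s/d}$. ∎

From now on, constants may also depend on $t_*$ and on finitely many initial moments, as described in Theorem 1.1(ii).

**Proposition 5.1.** *There is $\alpha\in(0,\frac12]$, depending only on the data, such that for all $t\ge t_*$, $\ell\ge0$ and $z\in\mathbb R^{2d}$,*

$$\|\langle v\rangle^\ell f(t)\|_\infty\le C_\ell,\qquad\|\langle v\rangle^\ell(f(t,\cdot+z)-f(t))\|_\infty\le C_\ell|z|^\alpha\langle z\rangle^\ell.\tag{5.2}$$

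*Proof.* Step 1: decay of oscillation. By Theorem 1.1(i), there is $C_0\ge1$ such that $f\le C_0$ for $t\ge t_*/2$. Let $t_0\ge t_*$, $\lambda=1/(5R)$, and $r_k=\bar r\lambda^k$ with $\bar r$ small. Then $Z_{5R}(r_{k+1})\subset Z_1(r_k)$.

We construct nested intervals $I_k\supset f(Z_{5R}(r_k))$ of length $\omega_k=C_0\lambda^{k\bar\alpha}$, where $\bar\alpha>0$ is small. For $k\le0$, put $I_k=[0,C_0]$.

Suppose that $I_k=[y,y+\omega_k]$ has been found. One of the functions $2(f-y)/\omega_k$ and $2(y+\omega_k-f)/\omega_k$ is at least one on half of $Z^-(r_k)$. Call it $g$. By (5.1),

$$\tau|\mathcal Tg-\mathcal Kg|\le Cr_k\lambda^{-k\bar\alpha}\le C\bar r.$$

Let $(t,x,v)\in Z_{4R}(r_k)$. At the same $(t,x)$, we have $g_-\le2(\lambda^{-i\bar\alpha}-1)$ at all velocities within $\|\cdot\|$-distance $5Rr_{k-i}$ of $v_0$. By Proposition 4.1(i),

$$\tau\int g_-(v+h)K_f(v,v+h)\,dh\le C\sum_{i\ge1}(\lambda^{-i\bar\alpha}-1)\lambda^{i-1}.$$

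Choose $\bar\alpha$, depending only on the data, so small that this is at most $\varepsilon_0/2$ and that $\lambda^{\bar\alpha}\ge1-\varepsilon_0/2$. If $\bar r$ is small, Corollary 4.2 gives $g\ge\varepsilon_0$ in $Z_1(r_k)$. This provides $I_{k+1}$.

At time $t_0$, the set $Z_1(r)$ contains the Euclidean ball of radius $r^3V^{-5}$ around $(x_0,v_0)$. Therefore

$$|f(t_0,(x_0,v_0)+z)-f(t_0,x_0,v_0)|\le C(V^5|z|)^{\bar\alpha/3}.\tag{5.3}$$

Step 2: decay in $v$. Let $y=f(z_0)$. By (5.3), $f(t_0)\ge y/2$ on a ball of radius $cV^{-5}y^{3/\bar\alpha}\le\frac12$. Thus

$$y^{1+6d/\bar\alpha}V^{q-10d}\le C_qM_q(t_0).$$

Together with Lemma 2.1, this gives the first estimate in (5.2). The geometric mean of that estimate and (5.3) gives the second one, with $\alpha=\bar\alpha/6$. ∎

## 6. Higher regularity

Put $p=d+5$. Let $(\cdot,\cdot)$ be the scalar product of $L^2(\mathbb T^d\times\mathbb R^d)$. For $M\ge1$, define

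$$\|G\|_\ell=\|\langle v\rangle^\ell G\|_{L^2(\mathbb T^d\times\mathbb R^d)},\qquad\|\phi\|_{\ell,M}=\sum_{i\le2}M^{-i}\|D_v^i\phi\|_\ell .$$

### 6.1. Bilinear estimates

**Lemma 6.1.** *Let $M,N\ge1$.*

*(i) We have $|(Q(g,G),\phi)|\le CM^{2s}\,\|\langle v\rangle^pg\|_\infty\,\|G\|_p\,\|\phi\|_{0,M}$.*

*(ii) If $\|G\|_{C^\alpha}+N^{\alpha-2}\|D_v^2G\|_\infty\le1$, then $\|Q(g,G)\|_{-p}\le CN^{2s-\alpha}\|g\|_p$.*

*Proof.* For (i), use (2.3). For fixed $w,\vartheta,n$, the difference $v'-v$ is a fixed vector. It has length at most $\vartheta|w|$, and $|\mathbb E(v'-v)|\le\vartheta^2|w|$. Therefore

$$\|\mathbb E[\phi(v')-\phi(v)]\|_0\le C\min\{1,(M\langle w\rangle\vartheta)^2\}\,\|\phi\|_{0,M}.$$

By (2.1), the integral of the minimum against $\beta$ is at most $C(M\langle w\rangle)^{2s}$. Now use $\langle v-w\rangle^{-p}\le C\langle v\rangle^p\langle w\rangle^{-p}$ and the bound $\int|w|^\gamma\langle w\rangle^{2s-p}dw\le C$.

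For (ii), use (2.4). We have

$$|\mathbb E\,G(v^\sharp)-G(v)|\le CN^{-\alpha}\min\{(N|w|\vartheta)^\alpha,(N|w|\vartheta)^2\}.$$

By (2.1), the inner integral in (2.4) is at most $CN^{2s-\alpha}\langle w\rangle^{2s}$ in absolute value. The claim follows from $\langle v\rangle^{-p}\le C\langle v-w\rangle^p\langle w\rangle^{-p}$ and Minkowski's inequality. ∎

### 6.2. The equation for a frequency block

Let $(k,\xi)$ be the Fourier variables of $(x,v)$, and put

$$\kappa=1+2s-\alpha\in[1,3].$$

Fix a smooth function $\chi$ that equals one on $B_1\times B_1$ and is supported in $B_2\times B_2$. For dyadic $N\ge1$, let $S_N$ be the Fourier multiplier with symbol $\chi(k/N^\kappa,\xi/N)$, and let $P_N=S_{2N}-S_N$.

Then $P_N$ is the convolution with a rescaled Schwartz function $\varphi_N$ of mean zero, concentrated on $|z|\lesssim1/N$. These operators are uniformly bounded on all polynomially weighted Lebesgue spaces.

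For $N\ge4$, put

$$F=P_Nf,\qquad f^{\rm lo}=S_{N/4}f,\qquad f^{\rm hi}=f-f^{\rm lo}.$$

**Lemma 6.2.** *For $t\ge t_*$, we have $\mathcal TF=Q(f,F)+\mathcal R$, where*

$$|(\mathcal R,\phi)|\le CN^{2s-\alpha}\|f^{\rm hi}\|_p\|\phi\|_{p,N}.\tag{6.1}$$

*Consequently,*

$$\frac d{dt}\|F\|_0^2+\iint\Gamma_f(F)\le CN^{2s-\alpha}\|f^{\rm hi}\|_p^2.\tag{6.2}$$

*Proof.* The symbol of $P_N$ vanishes on $\{|k|\le N^\kappa,\ |\xi|\le N\}$. The Fourier support of $f^{\rm lo}$ lies in this set scaled by $\frac12$. Hence

$$P_Nf^{\rm lo}=0,\qquad[\mathcal T,P_N]f^{\rm lo}=0,\qquad P_NQ(f^{\rm lo},f^{\rm lo})=0.$$

Write $g_z=g(\cdot-z)$. Since $Q$ commutes with translations, the equation for $F$ holds with

$$\mathcal R=\int\varphi_N(z)\,Q(f_z-f,f_z^{\rm hi})\,dz+P_NQ(f^{\rm hi},f^{\rm lo})+[\mathcal T,P_N]f^{\rm hi}.$$

We estimate the three terms in turn.

For the first term, use Lemma 6.1(i) with $M=N$, the estimate (5.2), and

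$$\int|\varphi_N(z)||z|^\alpha\langle z\rangle^{2p}dz\le CN^{-\alpha}.$$

For the second term, (5.2) gives $\|f^{\rm lo}\|_{C^\alpha}\le C$ and $\|D_v^2f^{\rm lo}\|_\infty\le CN^{2-\alpha}$. So Lemma 6.1(ii) applies.

The third term is the convolution of $f^{\rm hi}$ with $z_v\cdot\nabla_{z_x}\varphi_N$. This kernel has $L^1$ norm at most $CN^{\kappa-1}=CN^{2s-\alpha}$.

This proves (6.1). Since $F=P_Nf^{\rm hi}$, we have $\|F\|_{p,N}\le C\|f^{\rm hi}\|_p$. Now (6.2) follows from (6.1), (2.6) and $c_f\le C\langle v\rangle^2$. ∎

### 6.3. The iteration

For $\nu>0$, let $(\mathrm H_\nu)$ be the following statement. For all $t_*>0$ and $\ell\ge0$, there is a constant $C$ such that

$$\int_{t_1}^{t_2}\|P_Nf\|_\ell^2\,dt\le CN^{-2\nu}$$

for all dyadic $N$ and all $t_*\le t_1\le t_2\le T$ with $t_2-t_1\le1$. By (5.2), $(\mathrm H_\alpha)$ holds.

**Proposition 6.3.** *$(\mathrm H_\nu)$ implies $(\mathrm H_{\nu+\alpha/20})$.*

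*Proof.* It suffices to consider large $N$.

Step 1: the energy estimate. Let $\zeta(t)$ be a cutoff function that vanishes for $t\le t_1-\min\{t_*/2,1\}$ and equals one for $t\ge t_1$. Summing $(\mathrm H_\nu)$ over the blocks of $f^{\rm hi}$, we get $\int\|f^{\rm hi}\|_p^2\,dt\le CN^{-2\nu}$, where the integral is over the part of $\operatorname{supp}\zeta$ before $t_2$. Hence (6.2) gives

$$\sup_{[t_1,t_2]}\|F\|_0^2+\int_{-\infty}^{t_2}\zeta^2\iint\Gamma_f(F)\le CN^{2s-\alpha-2\nu}.\tag{6.3}$$

Let $\omega(v)$ be the convolution of $\langle v\rangle^{-p}$ with a nonzero, nonnegative Schwartz function whose Fourier support lies in $B_1$. Then $\omega\asymp\langle v\rangle^{-p}$ and $|D^i\omega|\le C\omega$ for $i\le2$. Put

$$G=\zeta\omega F,\qquad M=N^{1-\frac{2\alpha}{4s+1}}.$$

In the rest of the proof, $L^2$ norms are taken over $t\le t_2$ and all other variables.

Step 2: high velocity frequencies. By Corollary 4.3 and (6.3),

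$$\|\delta_hG\|_{L^2}\le C|h|^sN^{s-\alpha/2-\nu}\qquad\text{for }|h|\le1.$$

Average the square over $|h|\le1/M$ and use Plancherel's theorem. This gives

$$\|\mathbf 1_{|\xi|\ge M}\widehat G\|_{L^2}\le CM^{-s}N^{s-\alpha/2-\nu}=CN^{-\nu-\frac\alpha{8s+2}}.\tag{6.4}$$

Step 3: low velocity frequencies. We have

$$\mathcal TG=\zeta'\omega F+\zeta\omega\,(Q(f,F)+\mathcal R).$$

If the Fourier support of $\phi$ lies in $\{|\xi|\le3M\}$, then $\|\omega\phi\|_{p,N}\le\|\omega\phi\|_{p,M}\le C\|\phi\|_0$. Note also that $N^{2s-\alpha}\le M^{2s}$. Thus Lemma 6.1(i) and (6.1) yield

$$\|\mathbf 1_{|\xi|\le3M}\widehat{\mathcal TG}\|_{L^2}\le CM^{2s}N^{-\nu}.$$

Let $|\xi|\le M$. If $|k|\le N^\kappa$, then $\widehat F$ vanishes on $\{|\xi|\le N\}$. Since $M\le N-1$, it follows that $\widehat G(t,k,\xi)=0$.

If $|k|>N^\kappa$, put $\sigma_k=2M/|k|$. Since $\widehat{\mathcal TG}=(\partial_t-k\cdot\nabla_\xi)\widehat G$, we have

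$$\widehat G(t,k,\xi)=\widehat G(t-\sigma_k,k,\xi+\sigma_kk)+\int_0^{\sigma_k}\widehat{\mathcal TG}(t-\sigma,k,\xi+\sigma k)\,d\sigma.$$

Here $|\xi+\sigma_kk|\ge M$, while $|\xi+\sigma k|\le3M$ for all $\sigma\in[0,\sigma_k]$. By Minkowski's inequality,

$$\|\mathbf 1_{|\xi|\le M}\widehat G\|_{L^2}\le\|\mathbf 1_{|\xi|\ge M}\widehat G\|_{L^2}+CM^{1+2s}N^{-\kappa-\nu}.$$

The last term equals $CN^{-\nu-\frac\alpha{4s+1}}$. Together with (6.4), this shows that $\|G\|_{L^2}\le CN^{-\nu-\alpha/10}$.

Step 4: recovering the weights. We have $\|F\|_\ell^2\le\|F\|_{-p}\|F\|_{2\ell+p}$. Integrate over $(t_1,t_2)$. Use Step 3 for the first factor and $(\mathrm H_\nu)$ for the second. The result is at most $CN^{-2\nu-\alpha/10}$, as claimed. ∎

*Proof of Theorem 1.1(ii).* By Proposition 6.3, $(\mathrm H_\nu)$ holds for every $\nu$. Any given instance requires finitely many steps, and therefore only finitely many moments.

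By (6.3), $\sup_{t\ge t_*}\|P_Nf(t)\|_0\le CN^{1-\nu}$ for every $\nu$. The frequencies of $P_Nf$ are at most $CN^3$. So $f(t)$ is bounded in every Sobolev space on $\mathbb T^d\times\mathbb R^d$, and all its derivatives in $(x,v)$ are bounded.

Interpolation on unit balls with the decay estimate in (5.2) shows that these derivatives decay faster than any power of $\langle v\rangle$. Time derivatives are then estimated inductively, using (1.1), the Leibniz rule and (2.7). ∎

## 7. Approximation of the Landau equation

*Proof of Theorem 1.2.* By Theorem 1.1(ii) and the Arzelà–Ascoli theorem, a subsequence of $(f_j)$ converges to some $f$ in the stated sense. By (2.1), we may assume that $\int\vartheta^2d\beta_j\to\bar c>0$.

Taylor's formula gives, for smooth $G$,

$$(\cos\vartheta)^{-d-\gamma}\,\mathbb E\,G(v^\sharp)-G(v)=\frac{\vartheta^2}{2(d-1)}\Big((|w|^2I-w\otimes w):D^2G(v)+(d-1)(d+\gamma)G(v)\Big)+O\big(\vartheta^3\langle w\rangle^3\|G\|_{C^3}\big).$$

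Moreover, $\int\vartheta^3d\beta_j\le C(1-s_j)$, and $-\partial_{il}a_{il}(w)=(d-1)(d+\gamma)|w|^\gamma$.

Insert the expansion into (2.4) and use the uniform bounds of Theorem 1.1(ii). For $t>0$, the collision terms converge pointwise to $\frac{\bar c}{2(d-1)}Q_L(f,f)$. We can therefore pass to the limit in (1.1). ∎
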